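\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem*{remarks}{Remarks}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\id}{\operatorname{id}}

\title[Escaping sets and quasiconformal equivalence]{Hausdorff dimensions of escaping sets under quasiconformal equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rempe and Stallard proved that affinely equivalent functions in the Eremenko--Lyubich class have escaping sets of the same Hausdorff dimension, and asked whether this holds for quasiconformal equivalence. We construct an entire function with three singular values in whose quasiconformal class the dimension takes every value in $[1,2)$.

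We also find all pairs of dimensions that occur for $K$-quasiconformally equivalent functions, both in the Eremenko--Lyubich class and in the Speiser class, and we realise every dimension in $[1,2]$ with two singular values.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{escaping set} of a transcendental entire function $f$ is
\[ I(f):=\{z\in\C: f^n(z)\to\infty\}; \]
see \cite{BR} for a survey. We study its Hausdorff dimension, $\dim I(f)$. Write $S(f)$ for the closure of the set of critical and finite asymptotic values of $f$. The \emph{Eremenko--Lyubich class} $\B$ consists of the transcendental entire functions for which $S(f)$ is bounded, and the \emph{Speiser class} $\Sp$ of those for which it is finite.

The set $I(f)$ always contains a nontrivial continuum \cite{RiS}, so $1\le\dim I(f)\le 2$. The upper bound is attained by exponential maps \cite{Mc1} and by all $f\in\B$ of finite order \cite{Ba,Sc}. Rempe and Stallard \cite{RS} showed that every value in $[1,2]$, including $1$, occurs in $\B$. In $\Sp$, Albrecht and Bishop \cite{AB} obtained values arbitrarily close to $1$. Recently Fu and Su \cite{FS} obtained all values, using functions with $S(f)\subset\{-1,0,1\}$.

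The main step in \cite{RS} is an invariance theorem. Call $f$ and $g$ \emph{$K$-quasiconformally equivalent} if
\[ \psi\circ f=g\circ\phi \]
for some $K$-quasiconformal maps $\phi,\psi:\C\to\C$. The case $K=1$ is \emph{affine equivalence}. By \cite[Theorem 1.3]{RS}, affine equivalence preserves $\dim I(f)$ in $\B$, and \cite[Question 1.7]{RS} asks whether quasiconformal equivalence does too. The analogous question has a negative answer for meromorphic functions with poles \cite{AC}, for the eventual hyperbolic dimension \cite{DR} and for the order of growth \cite{Bi}. We show that the original question also has a negative answer.

\begin{thm}[All dimensions in one class]\label{thm:range}
There is a function $f\in\Sp$ with three singular values such that
\[ \{\dim I(g): g \text{ is quasiconformally equivalent to } f\}=[1,2). \]
\end{thm}

Our second result replaces the invariance theorem by the optimal statement for every $K$. The answer is different in the two classes.

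\begin{thm}[Optimal distortion of the dimension]\label{thm:sharp}
Let $K\ge1$ and $1\le d_1<d_2\le2$.
\begin{enumerate}
\item[(a)] There are $K$-quasiconformally equivalent $f,g\in\B$ with $\dim I(f)=d_1$ and $\dim I(g)=d_2$ if and only if
\begin{equation}\label{eq:main}
\frac1{d_1}-\frac12\le K\Bigl(\frac1{d_2}-\frac12\Bigr).
\end{equation}
\item[(b)] There are such functions in $\Sp$ if and only if the inequality \eqref{eq:main} is strict. In that case three singular values suffice.
\end{enumerate}
\end{thm}

The same construction lowers the number of singular values in the theorem of Fu and Su.

\begin{thm}[Two singular values]\label{thm:two}
For every $d\in[1,2]$ there is $f\in\Sp$ with $S(f)=\{-1,1\}$ and $\dim I(f)=d$.
\end{thm}

\begin{remarks}\mbox{}
\begin{enumerate}
\item The numbers of singular values cannot be reduced. With two singular values, quasiconformal equivalence implies affine equivalence. With one, $f$ is an exponential map and $\dim I(f)=2$.
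\item The necessity of \eqref{eq:main} combines results of Rempe \cite{Re} and Astala \cite{As}, along the lines of \cite{RS}. It shows that the range in Theorem~\ref{thm:range} is maximal. What is new in Theorem~\ref{thm:sharp} is that the bound is attained in $\B$, and approached but never attained in $\Sp$.
\item Our examples have many preimages of one point inside a tiny disc, and moving a singular value enlarges this disc. This mechanism is modelled on Astala's extremal maps \cite{As}. Unlike \cite{AB,FS}, we use polynomial approximation instead of quasiconformal folding.
\end{enumerate}
\end{remarks}

\subsection*{Open questions}
For $f\in\Sp$, the dimension of the escaping set defines a continuous function on the Teichm\"uller space of $\C\setminus S(f)$. We estimate this function along one ray only.

\begin{question}
Which functions on Teichm\"uller space arise in this way?
\end{question}

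\subsection*{Structure of the article}
Section~\ref{sec:conj} proves \eqref{eq:main}, and Section~\ref{sec:bounds} gives criteria for estimating $\dim I(f)$. Section~\ref{sec:poly} contains the facts about polynomials needed for the construction in Section~\ref{sec:constr}. Theorems~\ref{thm:range} and~\ref{thm:two} are proved in Section~\ref{sec:deform}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}. The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{Conjugacies near infinity}\label{sec:conj}

For $f\in\B$ put
\[ \beta(f):=\frac1{\dim I(f)}-\frac12\in\Bigl[0,\frac12\Bigr]. \]
Let $I_R(f)$ be the set of escaping points whose orbits lie in $\{|z|\ge R\}$. Every escaping orbit enters this set, so $\dim I_R(f)=\dim I(f)$.

Choose $r_0>1$ with $S(f)\cup\{f(0)\}\subset D(0,r_0)$, and put $H:=\{\re w>\log r_0\}$. Let $\G$ be the set of holomorphic maps $G:H\to\C$ with $f(e^{G(w)})=e^w$. The following facts are from \cite[\S2]{EL}. If $w\in H$ and $f(e^\zeta)=e^w$, then exactly one $G\in\G$ has $G(w)=\zeta$. The map $e^G$ takes $H$ conformally onto a component of $\{|f|>r_0\}$, and Koebe's theorem gives
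\begin{equation}\label{eq:EL}
|G'(w)|\le\frac{4\pi}{\re w-\log r_0}.
\end{equation}
Also $\re G(w)\to\infty$ as $\re w\to\infty$, uniformly in $G$. By a \emph{translation} we mean one by an element of $2\pi i\Z$. The set $\G$ is closed under composition with translations on either side.

We use two results on quasiconformal maps. In a holomorphic motion over $\{|\lambda|<s\}$, the map at parameter $\lambda$ extends to an $(s+|\lambda|)/(s-|\lambda|)$-quasiconformal map \cite[Theorem 1]{BeR}. If $\theta$ is $K$-quasiconformal, then by Astala's theorem \cite{As}
\[ \frac1{\dim\theta(E)}-\frac12\le K\Bigl(\frac1{\dim E}-\frac12\Bigr) \]
for compact sets $E$, and hence for Borel sets.

The motion in the next proof is due to Rempe \cite[Proposition 3.6]{Re}. We recall its construction because we assume equivalence only near infinity.

\begin{prop}[Distortion bound]\label{prop:dist}
Let $f,g\in\B$, let $\phi,\psi:\C\to\C$ be $K$-quasiconformal, and let $r>0$. Suppose that $\psi(f(z))=g(\phi(z))$ whenever $|f(z)|>r$ or $|g(\phi(z))|>r$. Then $\beta(f)/K\le\beta(g)\le K\beta(f)$.
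\end{prop}

\begin{proof}
By symmetry it suffices to prove the second inequality, and we may assume $K>1$. Put $k=(K-1)/(K+1)$ and fix $s\in(k,1)$. For $|\lambda|<1$, let $\phi_\lambda,\psi_\lambda$ have $\lambda/k$ times the Beltrami coefficients of $\phi,\psi$. Normalise them to be holomorphic in $\lambda$, equal to the identity at $0$, and equal to $\phi,\psi$ at $k$.

Near infinity they lift under $\exp$ to maps $\Phi_\lambda,\Psi_\lambda$ with $\Phi_0=\Psi_0=\id$. Apply the Schwarz lemma in $\lambda$. It shows that, for $|\lambda|\le s$, these lifts and their inverses move points of large real part by at most a constant $M$ in the hyperbolic metric of the right half-plane.

For $G\in\G$ put $G_\lambda=\Phi_\lambda\circ G\circ\Psi_\lambda^{-1}$. These maps are defined on a common half-plane. They are holomorphic because the Beltrami coefficients match. They depend holomorphically on $\lambda$, as one sees by differentiating $G_\lambda\circ\Psi_\lambda=\Phi_\lambda\circ G$. They are the logarithmic inverse branches of $f_\lambda=\psi_\lambda\circ f\circ\phi_\lambda^{-1}$, and satisfy \eqref{eq:EL} with a larger $r_0$.

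Let $R$ be large and $z\in I_R(f)$. Choose logarithms $w_n$ of $f^n(z)$ and maps $G^{(n)}\in\G$ with $G^{(n)}(w_{n+1})=w_n$. Let $B_n$ be the closed hyperbolic disc of radius $M+1$ about $w_n$. By \eqref{eq:EL}, the map $G^{(n)}_\lambda$ takes $B_{n+1}$ into $B_n$ and at least halves hyperbolic distances. So there is a unique sequence $w_n(\lambda)\in B_n$ with $w_n(\lambda)=G^{(n)}_\lambda(w_{n+1}(\lambda))$, and it is holomorphic in $\lambda$. Put $\theta_\lambda(z)=\exp w_0(\lambda)$.

If $\theta_\lambda(z)=\theta_\lambda(z')$, then the $f_\lambda$-orbits agree. For suitable logarithms, $z$ and $z'$ then have the same maps $G^{(n)}$, and $w_n,w_n'$ stay at bounded hyperbolic distance. Contraction gives $z=z'$. Thus $\theta_\lambda$ is a holomorphic motion of $I_R(f)$ over $\{|\lambda|<s\}$, and $\theta_k(I_R(f))\subset I(g)$. Hence $\beta(g)\le\frac{s+k}{s-k}\beta(f)$. Now let $s\to1$.
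\end{proof}

For $f\in\Sp$, an isotopy of $\psi$ relative to $S(f)$ lifts to an isotopy of $\phi$ \cite[\S3]{EL}. So $\psi$ may be replaced by any quasiconformal map in its isotopy class, and $\phi$ by a map of the same dilatation. If $S(f)$ has two points, then $\psi$ and $\phi$ can be taken affine.

\section{Bounds for $\dim I(f)$}\label{sec:bounds}

Fix $f\in\B$ and $w_0=e^{w_1}$ with $w_1\in H$. For $z\in f^{-1}(w_0)$ choose $G_z\in\G$ with $\exp G_z(w_1)=z$. Then $|G_z'(w_1)|=|w_0|/|zf'(z)|$, and every element of $\G$ is some $G_z$ followed by a translation.

An \emph{$R$-branch of length $n$ at $w$} is a composition $\varphi=G_n\circ\dots\circ G_1$ of elements of $\G$ such that $w$ and its successive images have real part at least $R$. We always take $R$ large. Then $\varphi$ is univalent on $D(w,20)$ by \eqref{eq:EL}, and each $G_j$ contracts the relevant disc by a factor of at least $100$.

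For $Y\subset\C$, let $\Theta_t(Y)$ be the infimum of $\sum_j(\re\zeta_j)^3\delta_j^t$ over all covers of $Y$ by sets $\exp D(\zeta_j,\delta_j)$ with $\delta_j\le1\le\re\zeta_j$. The next lemma is related to the covering principle in \cite[\S2]{FS}, but only the set $Y$ has to be covered.

\begin{lem}[Upper bound]\label{lem:upper}
Let $0<t\le2$, and suppose that
\[ \sum_{f(z)=w_0,\ |z|\ge3}(\log|z|)^3\,|zf'(z)|^{-t}<\infty. \]
If every escaping orbit visits a set $Y$ with $\Theta_t(Y)<\infty$ infinitely often, then $\dim I(f)\le t$.
\end{lem}

\begin{proof}
Let $x=\re w$ be large and $|\im(w-w_1)|\le\pi$. Koebe's theorem and \eqref{eq:EL} give $|G'(w)|\le Cx|G'(w_1)|$ and $|G(w)-G(w_1)|\le C\log x$. Hence
\[ \sum_z|\re G_z(w)|^3|G_z'(w)|^t\le Cx^2(\log x)^3\le x^3/2. \]
The left side is $2\pi i$-periodic in $w$, so the restriction on $\im w$ can be dropped. By induction, $\sum|\varphi'(w)|^t\le2^{-n}x^3$, where the sum is over the $R$-branches of length $n$ at $w$, up to translation.

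Take a cover of $Y$ as above with finite sum. Every point of $I_{\exp(R+1)}(f)$ lies in infinitely many of the sets $\exp\varphi(D(\zeta_j,\delta_j))$, where $\varphi$ is an $R$-branch at $\zeta_j$. The $t$-th powers of their diameters in the metric $|dz|/|z|$ have finite sum. The Borel--Cantelli lemma completes the proof.
\end{proof}

For the lower bound we concatenate iterated function systems, as Bergweiler and Peter do in \cite{BP}. Compare also the inequality between the eventual hyperbolic dimension and $\dim I(f)$ stated in \cite{DR}.

\begin{lem}[Lower bound]\label{lem:lower}
If $0<t\le2$ and $\sum_{f(z)=w_0}|z|^{-6}|f'(z)|^{-t}=\infty$, then $\dim I(f)\ge t$.
\end{lem}

\begin{proof}
Let $y$ be large. We claim that for $\re w\ge y$ there is a $y$-branch $\chi$ at $w$ with
\begin{equation}\label{eq:return}
|\chi(w)-y|\le4\quad\text{and}\quad|\chi'(w)|\ge c_y\,e^{-2\re w}.
\end{equation}
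Fix $G\in\G$. If $x=\re w\ge y$ and $|\im w|\le\pi$, then $\re G(w)\le x/2$ by \eqref{eq:EL}, and $|G'(w)|\ge e^{-x}$ by Koebe's theorem. Translate into the strip $|\im w|\le\pi$ and apply $G$, repeatedly, for as long as the real part stays at least $y$. We reach a point $w'$ with $\re w'\ge y>\re G(w')$. The set $\{v:\re v\ge y\ge\re G(v)\}$ is compact, so there is a least $j\ge1$ with $\re G(w'+2\pi ij)\ge y$. This real part is less than $y+1$, and $|G'(w'+2\pi ij)|\ge c_y$. A final translation proves the claim.

For large $z\in f^{-1}(w_0)$, apply the claim at $G_z(y)$ and put $\varphi_z=\chi\circ G_z$. These are distinct $y$-branches at $y$, with $|\varphi_z(y)-y|\le4$ and $|\varphi_z'(y)|\ge c|z|^{-3}|f'(z)|^{-1}$. So $\sum|\varphi_z'(y)|^t=\infty$.

Fix $s<t$. Branches of length $n$ have derivative at most $100^{-n}$, so the sums of $|\varphi_z'(y)|^s$ over branches of one length are unbounded. By the pigeonhole principle and Koebe's theorem, there are a closed disc $B_y\subset D(y,10)$ of radius $2$ and a finite family $\F_y$ of branches of equal length, mapping $D(y,10)$ into $B_y$, such that
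\[ \sum_{\varphi\in\F_y}\lambda(\varphi)^s\ge2. \]
Here $\lambda(\varphi)$ is the lower Lipschitz constant on $B_y$. The sets $\varphi(B_y)$ are disjoint, since $\exp$ is injective on $B_y$ and $f^n\circ\exp\circ\varphi=\exp$.

Choose large $y_j$ with $y_{j+1}\ge y_j+10$. A branch from \eqref{eq:return}, followed by an element of $\F_{y_j}$, gives a map $\chi_j:B_{y_{j+1}}\to B_{y_j}$. Let $(\mathcal E_i)$ consist of $N_1$ copies of $\F_{y_1}$, then $\{\chi_1\}$, then $N_2$ copies of $\F_{y_2}$, and so on. The limit set $X$ of the compositions $\varphi_1\circ\varphi_2\circ\cdots$, with $\varphi_i\in\mathcal E_i$, satisfies $\exp X\subset I(f)$.

Put $Z_i=\sum_{\varphi\in\mathcal E_i}\lambda(\varphi)^s$, and give the cylinder of $\varphi_1,\dots,\varphi_n$ the mass $\prod_{i\le n}\lambda(\varphi_i)^s/Z_i$. Suppose that this is the smallest cylinder containing a set $A\subset X$. Then $\operatorname{diam}A\ge\eps_{n+1}\prod_{i\le n}\lambda(\varphi_i)$, where $\eps_{n+1}$ is the least distance between the images of two maps in $\mathcal E_{n+1}$. If the $N_j$ are large enough, then $\eps_{n+1}^sZ_1\cdots Z_n$ is bounded below. So $A$ has mass at most $C(\operatorname{diam}A)^s$, and $\dim X\ge s$.
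\end{proof}

\section{Polynomials with prescribed critical values}\label{sec:poly}

Our functions have the form $\cos(\pi h)$, where most critical values of $h$ are integers. We first define polynomials that are close to the identity on a large disc, and whose integer points become dense outside a larger disc. Put
\[ \rho_j=2^{j^2},\qquad v_j=2^{j^2-4j},\qquad\Delta_j=\{|u|\le v_{j+1}/10\}, \]
so that $4v_j\rho_j=\rho_{j-1}^2$ and $v_{j+1}=2^{2j-3}v_j$. All indices are at least $J_0$, a large absolute constant. Let $\kappa_{N,N}=\id$ and, for $j=N,\dots,J_0+1$,
\[ \kappa_{j-1,N}=\kappa_{j,N}\circ P_{j,N},\qquad P_{j,N}(u)=u-\frac{u^2}{4\alpha_{j,N}}, \]
where $\alpha_{j,N}\in[v_j,2v_j]$ solves $\kappa_{j,N}(\alpha_{j,N})=v_j$. Downward induction gives $\kappa_{j,N}(x)\le x$ for real $x$, and
\begin{equation}\label{eq:nearid}
|\kappa_{j,N}(u)-u|\le\frac{|u|^2}{2v_{j+1}}\qquad(|u|\le v_{j+1}).
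\end{equation}
So $\alpha_{j,N}$ exists and equals $v_j(1+O(4^{-j}))$. Also $|\kappa_{j,N}'-1|\le1/5$ on $\Delta_j$. The critical value of $P_{j,N}$ is $\alpha_{j,N}$, so the critical values of $\kappa_{J,N}$ are the integers $v_{J+1},\dots,v_N$.

Put $\Pi_{J,N}=P_{J,N}\circ\dots\circ P_{J_0+1,N}$. From now on $N\to\infty$ along a subsequence for which, for every $J$, we have $\Pi_{J,N}\to\Pi_J$, and $\kappa_{J,N}\to\kappa_J$ near $\Delta_J$. Write $\kappa:=\kappa_{J_0}$. Then $\kappa=\kappa_J\circ\Pi_J$ on $\Delta_{J_0}$. The critical values of $\Pi_J$ lie in $[0,4v_J]$, and $\kappa_J$ maps them to integers.

\begin{lem}[Growth of $\kappa_{J,N}$]\label{lem:wall}
Fix $J$ and put $\eta=2^{-J}$.
\begin{enumerate}
\item[(a)] The $\kappa_{J,N}$ are uniformly bounded on $\{|u|\le(1-\eta)\rho_J\}$.
\item[(b)] If $|u|\ge2\rho_{J_0}$, then $|\Pi_{J,N}(u)|\ge2\rho_J$.
\item[(c)] There is $c>0$ such that $|\kappa_{J,N}'(u)|\ge\exp(c2^N)$ for $|u|\ge(1+\eta)\rho_J$ and large $N$.
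\item[(d)] Each $v$ with $|v|>(1+\eta)\rho_J$ is a limit of points $v^{(N)}\in\kappa_{J,N}^{-1}(\Z)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u_J=u$, $u_j=P_{j,N}(u_{j-1})$ and $a_j=|u_j|/\rho_j$. Then
\[ |u_j|\le|u_{j-1}|(1+2^{2j-1}a_{j-1}),\qquad a_j\le a_{j-1}(2^{1-2j}+a_{j-1}). \]
If $a_J\le1-\eta$, then $a_j\le(1-\eta/2)a_{j-1}$. Hence $a_j$, and then the ratio $2^{1-2j}+a_{j-1}$, tends to $0$ at a rate independent of $u$ and $N$. So $\sum4^ja_j$ is bounded, which gives (a).

If $a_{j-1}\ge1$, then
\[ a_j=a_{j-1}^2(1+O(4^{-j})),\qquad u_{j-1}P_{j,N}'(u_{j-1})/u_j=2(1+O(4^{-j})). \]
This gives (b). If $a_J\ge1+\eta$, it gives
\[ \log a_j\ge2^{j-J}(\log a_J-C4^{-J})\ge2^{j-J-1}\log a_J \]
and $u\kappa_{J,N}'(u)/\kappa_{J,N}(u)=2^{N-J}(1+O(4^{-J}))$. These imply (c). They also show that $\log\kappa_{J,N}$ is univalent on any small disc about $v$. By Koebe's theorem, for large $N$ the image contains a disc of radius $5$ centred in the right half-plane. Such a disc contains a logarithm of an integer, so (d) holds.
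\end{proof}

Let $\Lambda=\pm i+2\Z$ be the set of solutions of $\cos(\pi w)=\cosh\pi$, and put $\Gamma_{J,N}=\kappa_{J,N}^{-1}(\Lambda)$.

\begin{lem}[Sums over preimages]\label{lem:sums}
Let $1<t<2$. Uniformly in $N$,
\begin{equation}\label{eq:sum1}
\sum_{u\in\Gamma_{J,N},\ |u|\le2\rho_J}|\kappa_{J,N}'(u)|^{-t}\le C(J,t)
\end{equation}
and
\begin{equation}\label{eq:sum2}
\sum_{u\in\Gamma_{J,N},\ R\le|u|\le2\rho_J}(\log|u|)^3|u\kappa_{J,N}'(u)|^{-t}\to0\qquad\text{as }R,J\to\infty.
\end{equation}
\end{lem}

\begin{proof}
We omit the index $N$. The points in $\Delta_J$ satisfy both estimates, as $\kappa_J$ is uniformly bi-Lipschitz there. Let $\sigma_j$ be the sum of $|u\kappa_j'(u)|^{-t}$ over $\Gamma_j\setminus\Delta_j$. Since $\log\rho_J=O(J^2)$, it suffices to prove $\sigma_J\le C_tv_{J+1}^{1-t}$.

Let $u\in\Gamma_{j-1}\setminus\Delta_{j-1}$ and $u'=P_j(u)$. As $|u|>v_j/10$, we have $|u|^2\ge cv_j\max(v_j,|u'|)$. Since $P_j'(u)^2=1-u'/\alpha_j$,
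\[ |uP_j'(u)|^2\ge c\max(v_j,|u'|)\,|u'-\alpha_j|. \]
If $u'\notin\Delta_j$, the right side is at least $c|u'|^2$. If $u'\in\Delta_j$, it is comparable to $\max(v_j,|w|)|w-v_j|$, where $w=\kappa_j(u')\in\Lambda$. Therefore
\[ \sigma_{j-1}\le C\sigma_j+C\sum_{w\in\Lambda}\bigl(\max(v_j,|w|)\,|w-v_j|\bigr)^{-t/2}\le C\sigma_j+C_tv_j^{1-t}. \]
Also $\sigma_N\le C_tv_{N+1}^{1-t}$. So $\sigma_J\le C_t\sum_{j>J}C^{j-J}v_j^{1-t}$, which is at most a constant times $v_{J+1}^{1-t}$.
\end{proof}

The next fact is classical; see \cite{BCN}.

\begin{lem}[Moving critical values]\label{lem:move}
Let $q$ be a polynomial of degree $n\ge2$ with critical points $z_1,\dots,z_{n-1}$, listed with multiplicity. If each $w_j$ is close enough to $q(z_j)$, then there is a polynomial close to $q$, with the same leading term, whose critical points are close to the $z_j$ and have the critical values $w_j$.
\end{lem}

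\begin{proof}
Fix the leading term and $q(0)$. The map $(z_j)\mapsto(q(z_j)-q(0))$ of $\C^{n-1}$ is homogeneous of degree $n$. It vanishes only at $0$, since a polynomial with one critical value has only one critical point. So it is proper with finite fibres, and hence open.
\end{proof}

We also need a form of Runge's theorem that controls critical values. Other results of this kind are in \cite{BL}.

\begin{lem}[Approximation]\label{lem:runge}
Let $V$ be a finite union of bounded Jordan domains with disjoint closures. Let $q_0$ be holomorphic near $\overline V$ and nowhere locally constant, with $|q_0|>\rho>0$ on $\partial V$. Given $t>1$ and $\eps>0$, there are polynomials $q$, arbitrarily close to $q_0$ on $\overline V$, such that:
\begin{enumerate}
\item[(a)] every critical point $z$ of $q$ with $|q(z)|\le\rho$ is a critical point of $q_0$ in $V$, and $q(z)=q_0(z)$;
\item[(b)] $\sum_{z\notin V,\ q(z)=u}|q'(z)|^{-t}<\eps$ whenever $|u|\le\rho$.
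\end{enumerate}
\end{lem}

\begin{proof}
Choose a slightly larger set $V'\supset\overline V$ of the same type, with $|q_0|>\rho$ on $\overline{V'}\setminus V$. Let $Z$ be a polynomial whose zeros are the critical points of $q_0$ in $V$, each of order greater than the local degree of $q_0$. By Runge's theorem with interpolation, there is a polynomial $p$ close to $q_0$ on $\overline{V'}$ with $(p-q_0)/Z$ holomorphic. By Hilbert's lemniscate theorem \cite[Theorem 5.5.8]{Ra}, there is a polynomial $\ell$ with $|\ell|<1$ on $\overline V$ and $|\ell|>1$ outside $V'$. After scaling slightly, $\ell'\ne0$ on $\{|\ell|=1\}$. Put
\[ q=p+Z\ell^M \]
with $M$ large. By Hurwitz's theorem and the choice of $Z$, (a) holds for $z\in V$.

Suppose that $z\notin V$ and $|q(z)|\le\rho$. As $M\to\infty$, we have $q\to p$ locally uniformly on $\{|\ell|<1\}$, and $q\to\infty$ uniformly on each set $\{|\ell|\ge1+\delta\}$. So $z$ is close to $\{|\ell|=1\}$. Then $|Z\ell^M|\ge|p|-\rho\ge c$ at $z$, and
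\[ |q'|\ge|Z\ell^M|\,|M\ell'/\ell+Z'/Z|-|p'|\ge cM. \]
This completes (a). Since $\deg q=O(M)$, the sum in (b) is $O(M^{1-t})$.
\end{proof}

\section{The construction}\label{sec:constr}

Fix $d\in[1,2)$, and for all large $m$ a number $b_m\in[1/m,1/100]$. Put $c_m=e^{\sqrt m}$. We define a model function $p_m$ on an open set $U_m\subset D(c_m,1)$, which has two parts.

The \emph{cluster} consists of $l_m^2$ discs, where $l_m=\lceil e^{md/(2-d)}\rceil$. They have radius $e^{-m}/(10l_m)$ and disjoint closures, and lie in $D(c_m,e^{-m}/2)$. On each of them, $p_m$ is an affine map onto $D(0,3\rho_{J_0})$.

The \emph{chain} is the annular sector
\[ C_m=\{c_m+e^{-m\xi/\pi}:0<\re\xi<\pi,\ |\im\xi|<\tau\},\qquad\tau=\frac{\pi^2}{m+1}. \]
On it we put $p_m=b_m\,T_{n_m}(\cosh\tau\cos\xi)^2$. Here $T_n$ is the Chebyshev polynomial, and $n_m$ is the least positive integer with $b_m\sinh^2(n_m\tau)\ge3\rho_{J_0}$. Thus
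\begin{equation}\label{eq:nm}
n_m\le\frac{m+1}{2\pi^2}\bigl(\log(1/b_m)+C\bigr).
\end{equation}
The function $\cosh\tau\cos\xi$ is univalent on $C_m$. Its image contains the ellipse $\{\cos\zeta:|\im\zeta|<\tau\}$, outside which $|T_n|\ge\sinh(n\tau)$. So $|p_m|\ge3\rho_{J_0}$ on $\partial C_m$, and $p_m$ takes each value of smaller modulus $2n_m$ times in $C_m$. Its only critical values are $0$ and $b_m$. Put
\[ C_m^*=\{z\in C_m:|p_m(z)|<1/2\}. \]
We also allow all the chains to be omitted. In either case, for $d\le t\le2$,
\begin{equation}\label{eq:model}
\sum_{z\in U_m,\ p_m(z)=u}|p_m'(z)|^{-t}\le Cm^2\qquad(1/2\le|u|\le2\rho_{J_0}).
\end{equation}
Indeed, the cluster contributes $O(l_m^{2-t}e^{-tm})=O(1)$. In the chain there are $2n_m$ terms, each bounded by Cauchy's estimate for the inverse branches on $D(u,1/4)$.

Given a set $\M$ of indices, call a nonconstant entire function $h$ \emph{$\M$-admissible} if each of its critical points either has an integer critical value, or lies in some $C_m^*$ with $m\in\M$ and has critical value $\kappa(b_m)$. In particular, all critical values of $h$ are real.

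\begin{prop}[Realising the models]\label{prop:constr}
There are an infinite set $\M$ and an $\M$-admissible function $h$ with
\begin{equation}\label{eq:approx}
|h-\kappa\circ p_m|<b_m/100\quad\text{on }\{z\in U_m:|p_m(z)|\le2\}
\end{equation}
for all $m\in\M$, such that $f=\cos(\pi h)$ has the following properties.
\begin{enumerate}
\item[(a)] All components of $f^{-1}(D)$ are bounded, for every disc $D$ of radius at most $1/2$.
\item[(b)] $S(f)$ lies in the closure of $\{-1,1\}\cup\{\cos(\pi\kappa(b_m)):m\in\M\}$, and $|f(0)|<2$. If the chains are omitted, then $S(f)=\{-1,1\}$.
\item[(c)] $\dim I(f)\le d$.
\end{enumerate}
\end{prop}

We obtain $h$ as a limit of polynomials. Write
\[ \Sigma_t(h,X)=\sum_{z\in X,\ h(z)\in\Lambda}(\log|z|)^3|zh'(z)|^{-t}. \]

\begin{lem}[Inductive step]\label{lem:step}
Let $h_*$ be an $\M$-admissible polynomial of degree $n\ge2$, let $d<t<2$, and let $\eps>0$. For all large $R$ and all $\delta>0$ there are radii $R<R'<R''$, an index $m$ with $c_m>R''+1$, a compact set $E$, and an $(\M\cup\{m\})$-admissible polynomial $h$ satisfying \eqref{eq:approx} for this $m$, such that:
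\begin{enumerate}
\item[(i)] $|h-h_*|<\delta$ on $\{|z|\le R+1\}$;
\item[(ii)] $|\cos(\pi h)|<R''$ on $\{|z|\le R'\}$, and $|h|<1$ on $E$;
\item[(iii)] $\Theta_t(\{R'\le|z|\le R''\}\setminus E)<\eps$;
\item[(iv)] $\Sigma_t(h,\{|z|\ge R\})<\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
We shall take $h=\kappa_{J,N}\circ q_N$, where $q_N$ is a polynomial. The choices are made in the order in which they appear.

\emph{Step 1: the disc.} Let $R\ge3$ be so large that $|zh_*'(z)|\ge\frac32|h_*(z)|\ge3|z|$ for $|z|\ge R$, and the sum in \eqref{eq:sum2} is less than $\eps/(4n)$ for all large $J$.

By \eqref{eq:nearid} and Lemma~\ref{lem:move}, for large $J$ there is a polynomial $\tilde h$ near $h_*$, with the same leading term $az^n$, whose critical values are mapped by $\kappa_J$ to the corresponding ones of $h_*$. As $J\to\infty$, both $\tilde h$ and $\kappa_J\circ\tilde h$ tend to $h_*$ locally uniformly. So for large $J$ we have $|\kappa_J\circ\tilde h-h_*|<\delta$ on $\{|z|\le R+1\}$, and
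\begin{equation}\label{eq:tilde}
|z\tilde h'(z)|>|\tilde h(z)|>|z|\qquad(|z|\ge R).
\end{equation}

Put $\eta=2^{-J}$ and $\rho=(1+\eta)\rho_J$, and define $r$ by $|a|r^n=\rho_J$. Then $1/r=o(\eta)$ and $\log r=O(J^2)$. Let $R'=(1-2\eta)r$ and $V_0=D(0,(1+2\eta)r)$. For large $J$,
\[ |\tilde h|<(1-\eta)\rho_J\ \text{ on }\{|z|\le R'\},\qquad|\tilde h|>\rho\ \text{ on }\partial V_0. \]
The annulus $\{R'\le|z|\le(1+3\eta)r\}$ has $\Theta_t=O(J^6\eta^{t-1})$. Fix $J$ so large that this is less than $\eps/2$.

\emph{Step 2: the other domains.} By Lemma~\ref{lem:wall}(a), there is $R''>2r$ with $|\cos(\pi\kappa_{J,N})|<R''$ on $\{|u|\le(1-\eta)\rho_J\}$ for all $N$. Put
\[ E=\{(1+3\eta)r\le|z|\le R'',\ |\arg z|\le\pi-\eta'\}. \]
Since $t>1$, (iii) holds if $\eta'>0$ is small. Choose a Jordan domain $V_1\supset E$ with analytic boundary and with closure disjoint from $\overline{V_0}$. Let $\omega$ map $V_1$ conformally onto the unit disc.

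For large integers $s$ and $m$, define $p=3\rho_{J_0}\omega^s$ on $V_1$ and $p=p_m$ on $U_m$. We may assume that $\overline{U_m}$ lies outside a large disc containing $\overline{V_1}$, and that $|p|<1/2$ on $E$. For $1/2\le|u|\le2\rho_{J_0}$, the sum of $(\log|z|)^3|zp'(z)|^{-t}$ over $p^{-1}(u)$ is $O(s^{1-t})+O(m^4/c_m)$, by \eqref{eq:model}. All points of $\Gamma_{J_0,N}$ have modulus at least $1/2$. So by \eqref{eq:sum1} we can fix $s$ and $m$ such that, for all $N$,
\begin{equation}\label{eq:new}
\Sigma_t\bigl(\kappa_{J_0,N}\circ p,\ \{z\in V_1\cup U_m:|p(z)|\le2\rho_{J_0}\}\bigr)<\eps/8.
\end{equation}

\emph{Step 3: the polynomial.} Let $V=V_0\cup V_1\cup U_m$. Put $q_0=\tilde h$ on $V_0$ and $q_0=\Pi_J\circ p$ on $V_1\cup U_m$. By Lemma~\ref{lem:wall}(b), $|q_0|>\rho$ on $\partial V$. The critical values of $q_0$ in $V$ are real and lie in $\frac12\Delta_J$. The map $\kappa_J$ sends them to critical values of $h_*$, to integers, or to $\kappa(b_m)$. The last case arises at critical points in $C_m^*$.

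Take $q$ from Lemma~\ref{lem:runge}, very close to $q_0$ and with a very small bound in (b). Let $v$ be a critical value of $q$. If $|v|\le\rho$, then $v$ is a critical value of $q_0$, and we choose $v^{(N)}\to v$ with $\kappa_{J,N}(v^{(N)})=\kappa_J(v)$. If $|v|>\rho$, we take $v^{(N)}$ from Lemma~\ref{lem:wall}(d). Lemma~\ref{lem:move} gives polynomials $q_N\to q$ with critical values $v^{(N)}$. For large $N$, the polynomial $h=\kappa_{J,N}\circ q_N$ is $(\M\cup\{m\})$-admissible and satisfies (i), (ii) and \eqref{eq:approx}.

\emph{Step 4: proof of (iv).} Let $|z|\ge R$ and $h(z)\in\Lambda$, and put $u=q_N(z)\in\Gamma_{J,N}$. We divide these points into four classes, and show that each contributes less than $\eps/4$.

First let $|u|\le\rho$ and $z\in V_0$. The inequalities \eqref{eq:tilde} hold for $q_N$ at $z$, and by Rouch\'e's theorem $u$ has at most $n$ preimages in $V_0$. The contribution is at most $n$ times the sum in \eqref{eq:sum2}.

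Next let $|u|\le\rho$ and $z\in V_1\cup U_m$. Points of $\Gamma_{J,N}\cap\Delta_J$ have $|\im u|\ge5/6$. So $u$ lies in a fixed compact set, over which $q_0$ is a finite covering. Both $q_N$ and $\Pi_{J,N}\circ p$ are close to $q_0$, so their sums over the preimages of $u$ differ by a factor of at most $2$. Since $\kappa_{J,N}\circ\Pi_{J,N}=\kappa_{J_0,N}$, Lemma~\ref{lem:wall}(b) shows that the contribution is at most twice the sum in \eqref{eq:new}.

If $|u|\le\rho$ and $z\notin V$, we use Lemma~\ref{lem:runge}(b), which persists for $q_N$, together with \eqref{eq:sum1}.

Finally let $|u|>\rho$. The critical values of $h$ are real, so there is a branch $\varphi$ of $h^{-1}$ on $D(w,1)$ taking $w=h(z)$ to $z$. Then $q_N\circ\varphi$ is a branch of $\kappa_{J,N}^{-1}$. By Lemma~\ref{lem:wall}(c) and Koebe's theorem, $|q_N-u|\le C\exp(-c2^N)$ on the connected set $\varphi(D(w,1/2))$. The leading term of $q_N$ is fixed, so this set has diameter at most $C\exp(-c2^N/\deg q)$. Hence $|h'(z)|\ge\exp(c'2^N)$ for large $N$, with $c'>0$ independent of $z$ and $N$.

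The arcs $\varphi([w-\frac12,w+\frac12])$ are pairwise disjoint and have length comparable to $1/|h'(z)|$. They lie on the real algebraic curve $(\im h)^2=1$. By Crofton's formula, this curve has length at most $Cx\deg h$ in $D(0,x)$. So the sum of $|zh'(z)|^{-1}$ over our points with $e^j\le|z|<e^{j+1}$ is at most $C\deg h$. The contribution is therefore at most
\[ C\deg h\sum_{j\ge1}j^3\bigl(e^j\exp(c'2^N)\bigr)^{1-t}. \]
This tends to $0$ as $N\to\infty$, because $\deg h=2^{N-J}\deg q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:constr}]
Let $t_n\in(d,2)$ decrease to $d$. Start with $h_1(z)=z^2$ and the empty set of indices. Given $h_n$, apply Lemma~\ref{lem:step} with $t=t_n$, $\eps=2^{-n}$, $R=R_n$ and $\delta=\delta_n$. This gives $h_{n+1}$, $m_n$, $R_n'$, $R_n''$ and $E_n$.

Here $R_n>n$ is chosen so large that $D(0,R_n)$ contains the closures of all earlier models, and $|h_n|>n$ on $\{|z|=R_n\}$. Consider this last inequality and, from the previous step, (ii), \eqref{eq:approx} and
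\[ \Sigma_{t_{n-1}}(h_n,\{R_{n-1}\le|z|\le R_n\})<2^{1-n}. \]
These are strict inequalities on compact sets. Choose $\delta_1<1/20$ and $\delta_n\le\delta_{n-1}/2$ so small that they hold for every entire function within $2\delta_n$ of $h_n$ on $\{|z|\le R_n+1\}$. Then $h=\lim h_n$ satisfies all of them, and $|h(0)|<1/10$.

By Hurwitz's theorem and \eqref{eq:approx}, $h$ is admissible for $\M=\{m_n\}$. Since $|h|>n$ on $\{|z|=R_n\}$, the function $h$ is unbounded on every unbounded connected set. This gives (a). So $f$ has no finite asymptotic values, and (b) follows from admissibility and Picard's theorem.

For (c), let $d<t\le2$. We apply Lemma~\ref{lem:upper} with $r_0=2$ and $w_0=\cosh\pi$. Note that $f(z)=w_0$ exactly when $h(z)\in\Lambda$, and then $|f'(z)|=\pi\sinh\pi\,|h'(z)|$. For $t_n\le t$, the $n$-th annulus contributes less than $2^{-n}$ to $\Sigma_t$, since $|zh'(z)|>1$ in each term. So the series in Lemma~\ref{lem:upper} converges. Let
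\[ Y=\bigcup_{n:\,t_n\le t}\{R_n'\le|z|\le R_n''\}\setminus E_n, \]
so that $\Theta_t(Y)<\infty$. For large $n$, a given escaping orbit starts in $\{|z|\le R_n'\}$, and by (ii) it first leaves this disc at a point of modulus less than $R_n''$. As $|f|\le\cosh\pi$ on $E_n$, this point lies in $E_n$ for only finitely many $n$. So the orbit visits $Y$ infinitely often, and $\dim I(f)\le t$.
\end{proof}

\section{Proofs of Theorems \ref{thm:range} and \ref{thm:two}}\label{sec:deform}

Let $f$ be as in Proposition~\ref{prop:constr}, and let $m\in\M$. By \eqref{eq:nearid} and \eqref{eq:approx}, $|h-p_m|<1/100$ where $|p_m|\le2$. By Rouch\'e's theorem and Cauchy's estimate, each of the $l_m^2$ discs of the cluster contains a point $z$ with
\begin{equation}\label{eq:cluster}
f(z)=w_0=\cosh\pi\quad\text{and}\quad|f'(z)|\le Ce^ml_m.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
For $d=2$ take the cosine, which has finite order. For $d<2$ apply Proposition~\ref{prop:constr} without chains. The points \eqref{eq:cluster} contribute at least $c\,c_m^{-6}l_m^{2-t}e^{-tm}$ to the series in Lemma~\ref{lem:lower}. This is unbounded when $t<d$, so $\dim I(f)=d$.
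\end{proof}

Now take $d=1$ and include the chains, so that $\beta(f)=1/2$. For $K\ge1$ put
\[ \psi_K(1+\zeta)=1+\zeta|2\zeta|^{K-1}\qquad(|\zeta|\le1/2), \]
and $\psi_K=\id$ elsewhere. Choose a quasiconformal map $\phi_K$ fixing $0$ such that $f_K:=\psi_K\circ f\circ\phi_K^{-1}$ is entire. Since $\psi_K\circ\psi_{K'}=\psi_{KK'}$, the functions $f_K$ and $f_{K'}$ are $(K'/K)$-quasiconformally equivalent for $K\le K'$. By Proposition~\ref{prop:dist}, $\beta(f_K)$ is continuous in $K$.

\begin{prop}[Dimension along the family]\label{prop:family}
There is an absolute constant $C_0$ such that
\[ \frac1{2K}\le\beta(f_K)\le\frac{1+\eps}{2K},\qquad\text{where }\eps=\limsup_{m\to\infty}\frac{C_0}{\log(1/b_m)}. \]
\end{prop}

\begin{proof}
The first inequality follows from Proposition~\ref{prop:dist}. For the second, we first modify $\phi_K$ so that it is conformal near the clusters.

Let $m\in\M$. We have $|f-1|=2|\sin(\pi h/2)|^2>1/2$ on $\partial C_m^*$. So each component $W$ of $f^{-1}(D(1,1/2))$ either lies in some $C_m^*$ or is disjoint from all of them. In the second case, $W$ is bounded and $1$ is the only possible critical value of $f|_W$. Hence $f=1+\omega^j/2$ on $W$, for some $j\ge1$ and a conformal map $\omega$ onto the unit disc. Define $\lambda$ on each such $W$ by $\omega\circ\lambda=\omega|\omega|^{K-1}$, and put $\lambda=\id$ elsewhere. Then $\theta=\phi_K\circ\lambda^{-1}$ is quasiconformal, and
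\[ f_K\circ\theta=\psi_K\circ f\ \text{ on the sets }C_m^*,\qquad f_K\circ\theta=f\ \text{ elsewhere}. \]
In particular, $\theta$ is conformal on $D(c_m,e^{-m})$.

Let $z_1<z_2$ be the points of $C_m$ at which $\cosh\tau\cos\xi=\pm1$. As $\cosh\tau\cos\tau\le1$, we have $z_1-c_m\le e^{\pi-m}$ and $z_2-c_m\ge e^{-\pi}$. Put $\zeta_0=\theta(c_m)$ and
\[ L=\log\frac{|\theta(z_2)-\zeta_0|}{|\theta(z_1)-\zeta_0|}. \]
We claim that
\begin{equation}\label{eq:L}
L\le\frac{m+1}K\Bigl(1+\frac{C_0}{\log(1/b_m)}\Bigr).
\end{equation}

We may assume $L>0$. On $[z_1,z_2]$ we have $0\le p_m\le b_m$, so $|h|\le2b_m$ and $|f-1|<s_0:=50b_m^2$. For $s_0<s<1/2$, let $W_s\subset C_m^*$ be the component of $\{|f-1|<s\}$ containing this segment. For all but finitely many $s$, the set $\gamma_s=\theta(\partial W_s)$ is a Jordan curve, on which $|f_K-1|=s':=(2s)^K/2$. By Rouch\'e's theorem, $h$ has $2n_m$ zeros in $C_m^*$, so $f-1$ has $4n_m$. The variation of $\arg(f_K-1)$ along $\gamma_s$ is therefore at most $8\pi n_m$.

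The curve $\gamma_s$ surrounds $\theta(z_1)$ and $\theta(z_2)$, but not $\zeta_0$. So it crosses twice the round annulus $A$ centred at $\zeta_0$ whose boundary passes through these two points. Thus $\gamma_s\cap A$ has length at least $2L$ in the metric $|d\zeta|/|\zeta-\zeta_0|$. By the Cauchy--Schwarz inequality,
\[ 4L^2\le8\pi n_m\int_{\gamma_s\cap A}\Bigl|\frac{f_K-1}{f_K'}\Bigr|\frac{|d\zeta|}{|\zeta-\zeta_0|^2}. \]
Integrate with respect to $\log s'$. Since $A$ has area $2\pi L$ in this metric, the coarea formula gives
\[ 4L^2K\log\frac1{2s_0}\le16\pi^2n_mL. \]
Together with \eqref{eq:nm}, this proves \eqref{eq:L}.

From now on, constants may depend on $\theta$. A quasiconformal map of the plane is quasisymmetric with power bounds. So for large $m$ we have $|\theta(z_2)-\zeta_0|\ge c_m^{-C}$, and $|\theta|\le c_m^C$ on $D(c_m,1)$. Quasisymmetry and Koebe's theorem also give, for $z$ in the cluster,
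\[ e^{-m}|\theta'(z)|\ge c\,|\theta(z_1)-\zeta_0|\ge c\,e^{-L}c_m^{-C}. \]
If $z$ is as in \eqref{eq:cluster} and $\zeta=\theta(z)$, then $f_K(\zeta)=w_0$ and
\[ |f_K'(\zeta)|^{-1}=|\theta'(z)|/|f'(z)|\ge c\,e^{-L}c_m^{-C}/l_m. \]
We apply Lemma~\ref{lem:lower} to $f_K$, again with $r_0=2$. These $l_m^2$ points contribute at least $\exp\bigl((2-t)m-tL-O(\sqrt m)\bigr)$ to the series. By \eqref{eq:L}, this is unbounded when $2-t>t(1+\eps)/K$. That condition is $1/t-1/2>(1+\eps)/(2K)$, so the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Take $b_m=1/100$ for all $m$. Then $f$ has at most three singular values. The continuous function $\beta(f_K)$ equals $1/2$ at $K=1$ and tends to $0$ as $K\to\infty$. So $\dim I(f_K)$ takes every value in $[1,2)$. By Proposition~\ref{prop:dist}, the value $2$ does not occur in the class of $f$. Since the dimension is not constant, $f$ has exactly three singular values.
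\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

Put $\beta_j=1/d_j-1/2$. The necessity of \eqref{eq:main} is Proposition~\ref{prop:dist}. Conversely, suppose that \eqref{eq:main} holds, so that $0<\beta_2<\beta_1\le K\beta_2$.

With $b_m=1/m$, Proposition~\ref{prop:family} gives a family in $\B$ with $\beta(f_{K'})=1/(2K')$ for all $K'\ge1$. For $K_j=1/(2\beta_j)$, the functions $f_{K_1}$ and $f_{K_2}$ prove (a).

If $\beta_1<K\beta_2$, take $b_m$ constant and so small that $(1+\eps)\beta_1<K\beta_2$. Then the family has three singular values. Choose $K_j$ with $\beta(f_{K_j})=\beta_j$. Since $1\le2\beta_jK_j\le1+\eps$, both $K_2/K_1$ and $K_1/K_2$ are less than $K$. This proves sufficiency in (b).

It remains to exclude equality in $\Sp$. We use the idea, due to McMullen \cite{Mc2}, that non-amenability of a covering makes the push-forward of quadratic differentials a strict contraction. Write $f^*\mu=(\mu\circ f)\overline{f'}/f'$. Integrals are with respect to area unless another measure is shown.

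\begin{lem}[Strict contraction]\label{lem:contr}
Let $f\in\Sp$, let $q\not\equiv0$ be holomorphic and integrable on $\C\setminus S(f)$, and put $\mu=|q|/q$. There is $c<1$ such that, for all large $R$ and all integrable holomorphic functions $Q$ on $\Omega_R:=\{|f|<R^2\}$,
\[ \Bigl|\int_{\{|f|<R\}}Q\,f^*\mu\Bigr|\le c\int_{\Omega_R}|Q|. \]
\end{lem}

\begin{proof}
Otherwise there are $R_n\to\infty$ and $Q_n$ with $\int_{\Omega_{R_n}}|Q_n|=1$ and $\int_{\{|f|<R_n\}}Q_nf^*\mu\to1$. Write $Q_n=F_n\cdot(q\circ f)(f')^2$, and let $\sigma$ be the measure with density $|q\circ f||f'|^2$. Then $\int|F_n|\,d\sigma=1$ and $\int_{\{|f|<R_n\}}F_n\,d\sigma\to1$. Since $|\im F_n|^2\le2|F_n|(|F_n|-\re F_n)$, we obtain
\begin{equation}\label{eq:align}
\int_{\Omega_{R_n}}|\im F_n|\,d\sigma\to0\quad\text{and}\quad\int_{\{R_n\le|f|<R_n^2\}}|Q_n|\to0.
\end{equation}

Let $w_*\notin S(f)$ with $q(w_*)\ne0$. We claim that
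\begin{equation}\label{eq:fibre}
\sum_{f(x)=w_*}|F_n(x)|\to0.
\end{equation}
The function $q$ is rational, has only simple poles, and is $O(w^{-3})$ at infinity. So it has at least three finite poles. Choose piecewise smooth Jordan domains $D_1,D_2,D_3$, each containing one of these poles, whose closures meet exactly in $w_*$ and contain no other singular value and no zero of $q$. Lifting $\partial D_j$ defines a permutation $\gamma_j$ of $f^{-1}(w_*)$.

Let $X\subset f^{-1}(w_*)$ be finite. For each $j$, divide $X$ into maximal runs of points that are consecutive under $\gamma_j$. Join each $x\in X$ to the three runs containing it. This graph has no cycle. Indeed, a cycle would give a Jordan curve in $f^{-1}(\bigcup\overline{D_j})$ enclosing points not in this set, contrary to the maximum principle. The graph has $3\#X$ edges, so there are at least $2\#X$ runs. Their total length is $3\#X$, so at least $\#X$ of them are single points. For such a run $\{x\}$, either $\gamma_jx=x$ or $\gamma_jx\notin X$.

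Apply this to the sets $X=\{x:|F_n(x)|>s\}$, which are finite because $Q_n$ is integrable. Integration over $s>0$ gives
\[ \sum_x|F_n(x)|\le\sum_{j=1}^3\Bigl(\sum_x|F_n(x)-F_n(\gamma_jx)|+\sum_{\gamma_jx=x}|F_n(x)|\Bigr). \]
Regard $F_n$ as a function of $w=f(z)$ along the lift of $\partial D_j$ starting at $x$. Each term on the right is at most $C\max|dF_n/dw|$ over this lift. This is clear for the differences. If $\gamma_jx=x$, it holds because $F_n$ then extends holomorphically to $D_j$ and vanishes at the pole of $q$.

By interior estimates, the maximum is at most $C\int|\im F_n|\,d\sigma$, taken over the lift of a fixed thin neighbourhood of the loop. These lifts have bounded overlap, so \eqref{eq:fibre} follows from \eqref{eq:align}.

Now consider the push-forward
\[ H_n(w)=\sum_{f(z)=w}\frac{Q_n(z)}{f'(z)^2}=q(w)\sum_{f(z)=w}F_n(z). \]
It is holomorphic on $D(0,R_n^2)\setminus S(f)$, with $L^1$-norm at most $1$, and so has at most simple poles. By \eqref{eq:fibre} and normality, $H_n\to0$ locally uniformly off $S(f)$, and in $L^1$ on bounded sets.

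Fix $r>1$ with $S(f)\subset D(0,r/2)$, and expand $H_n$ in a Laurent series on $\{r/2<|w|<R_n^2\}$. The sum of the terms of degree at most $-3$ tends to $0$ in $L^1(\{|w|>r\})$. Each Laurent term has $L^1$-norm on $\{R_n<|w|<R_n^2\}$ at most that of $H_n$, which tends to $0$ by \eqref{eq:align}. For the term of degree $j$, the norm on $\{r<|w|<R_n\}$ is at most this norm multiplied by $1$ if $j=-2$, and by $1/(R_n^{j+2}-1)$ if $j\ge-1$. Hence $\int_{\{|w|<R_n\}}|H_n|\to0$. This is a contradiction, because $\int_{\{|w|<R_n\}}H_n\mu=\int_{\{|f|<R_n\}}Q_nf^*\mu\to1$.
\end{proof}

We recall the infinitesimal form of the Teichm\"uller metric; see \cite{GL}. Let $X$ be a hyperbolic plane domain. For $\nu\in L^\infty(X)$, let $\|\nu\|_X$ be the supremum of $|\int_X\nu Q|$ over all holomorphic $Q$ with $\int_X|Q|\le1$. As $s\to0^+$, a quasiconformal map on $X$ with Beltrami coefficient $s\nu$ is isotopic, relative to the ideal boundary, to one of dilatation $1+2s\|\nu\|_X+o(s)$. If $\|\nu-\mu\|_X=0$, then the Teichm\"uller distance between the classes of $s\nu$ and $s\mu$ is $o(s)$.

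\begin{proof}[End of the proof of Theorem~\ref{thm:sharp}]
Suppose that $f,g\in\Sp$ are $K$-quasiconformally equivalent, with $K>1$ and $\beta(f)=K\beta(g)>0$. Choose $\psi$ extremal in its isotopy class relative to $S(f)$. By Proposition~\ref{prop:dist}, its dilatation is still $K$. By Teichm\"uller's theorem, its Beltrami coefficient is $k\mu$, where $k=(K-1)/(K+1)$ and $\mu$ is as in Lemma~\ref{lem:contr}.

For a Beltrami coefficient $\nu$, let $\psi^\nu$ and $\phi^\nu$ have coefficients $\nu$ and $f^*\nu$, and put $f^\nu=\psi^\nu\circ f\circ(\phi^\nu)^{-1}$. For $0<s<k$, the functions $f^{s\mu}$ and $g$ are $K\frac{1-s}{1+s}$-quasiconformally equivalent. Hence
\begin{equation}\label{eq:extremal}
\beta(f)=K\beta(g)\ge\frac{1+s}{1-s}\,\beta(f^{s\mu})>0.
\end{equation}

The integrable holomorphic functions on $\C\setminus S(f)$ form a finite-dimensional space. So for large $R$ there is $\nu$, supported in $D(0,R)$, such that $\|\nu-\mu\|_{\C\setminus S(f)}=0$ and the supremum of $|\nu-\mu|$ on $D(0,R)$ is as small as we like. By Lemma~\ref{lem:contr}, we can fix $R$ and $\nu$ with $c':=\|f^*\nu\|_{\Omega_R}<1$.

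The map $\phi^{s\nu}$ is conformal outside $\Omega_R$. We may change it on $\Omega_R$, keeping its boundary values, to obtain a quasiconformal map of the plane with dilatation $1+2c's+o(s)$. The map $\psi^{s\nu}$ is conformal near infinity, so it agrees near infinity with maps of dilatation arbitrarily close to $1$. Proposition~\ref{prop:dist} now gives
\[ \beta(f)\le(1+2c's+o(s))\,\beta(f^{s\nu}). \]
Finally, $f^{s\nu}$ and $f^{s\mu}$ are $(1+o(s))$-quasiconformally equivalent. So $\beta(f)\le(1+2c's+o(s))\beta(f^{s\mu})$, which contradicts \eqref{eq:extremal} for small $s$.
\end{proof}

\end{document}
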